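\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{section}

\begin{document}

\title[Total Curvature and the Complement of a Hyperplane Section]{On the Total Curvature of a Complex Projective Manifold and the Complement of a Hyperplane Section}
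\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Total Curvature, Complex Projective Manifolds, Morse Theory, Hyperplane Sections}

\subjclass[2020]{Primary 53C55; Secondary 53C65, 58E05}

\begin{abstract}
We give a short proof of Hoisington's theorem that the total absolute curvature of a complex projective manifold bounds its Betti numbers and is less than $4$ only for linear subspaces. Both statements follow from one estimate, obtained by Morse theory on the complement of a hyperplane section. The proof needs neither a lift to the sphere nor the hard Lefschetz theorem, and it works over every coefficient field.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the following theorem, which is due to Hoisington \cite[Theorem 1.1]{Ho}:

\begin{theorem}
\label{main}
Let $\varphi : M \to \C P^{N}$ be a holomorphic immersion of a compact complex manifold of complex dimension $m$, with total absolute curvature $\T(M)$.
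\begin{itemize}
\item[\textbf{A.}] The Betti numbers of $M$ over any field satisfy $\sum_{i=0}^{2m} \beta_{i} \leq \frac{m+1}{2}\,\T(M)$, and $\T(M) \geq 2$.
\smallskip
\item[\textbf{B.}] The following are equivalent: $\T(M) < 4$; $\T(M) = 2$; $\varphi$ is an embedding onto a linear subspace.
\end{itemize}
\end{theorem}

In \cite{Ho}, Part A is proved for real coefficients. The theorem is a projective counterpart of the results of Chern and Lashof \cite{CLI, CLII} on closed submanifolds of Euclidean space, and the invariant in it is modelled on theirs:

\begin{definition}[{\cite[Definition 1.4]{Ho}}]
\label{def}
For a normal vector $v$ to $M$ at $p$, with length $r$ and shape operator $A_{v}$, let $B_{v} = \cos(r) \Id - \frac{\sin r}{r} A_{v}$, an endomorphism of $T_{p}M$. Write $\nu^{<\frac{\pi}{2}}M$ for the set of normal vectors with $r < \frac{\pi}{2}$. The \emph{total absolute curvature} of $M$ is
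\[
\T(M) = \frac{2}{\Vol(\C P^{N})} \int_{\nu^{<\frac{\pi}{2}}M} |\det B_{v}| \, \cos(r) \left( \frac{\sin r}{r} \right)^{2N-2m-1} dv .
\]
\end{definition}

We will show that this integral controls the topology of an affine part of $M$:

\begin{proposition}
\label{cells}
There is a hyperplane $\Pi$ transverse to $\varphi$ such that $M \setminus \varphi^{-1}(\Pi)$ is homotopy equivalent to a CW complex with at most $\frac{1}{2}\T(M)$ cells.
\end{proposition}

The rest of the proof is duality and linear algebra. Let $h \in H^{2}(M;\Z)$ be the pull-back of the hyperplane class, and let $L$ be multiplication by $h$ on the cohomology of $M$ with coefficients in a field. Because $L$ factors through the hyperplane section, Proposition \ref{cells} gives
\begin{equation}
\label{key}
\dim \ker L \leq \tfrac{1}{2}\T(M).
\end{equation}
Part A follows because $L^{m+1} = 0$. Part B follows because $\dim \ker L \geq 2$ in any characteristic that divides the degree of $M$.

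In Section \ref{morse} we discuss earlier work and prove Proposition \ref{cells}. Section \ref{bettis} contains the proofs of (\ref{key}) and Part A, and Section \ref{minimizers} the proof of Part B. No result of \cite{Ho} is used in these proofs.

Throughout, $M$ is nonempty but need not be connected. The metric on $\C P^{N}$ has holomorphic sectional curvature $4$, so that $\cos \dist([x],[y]) = |\langle x, y \rangle|$ for unit vectors $x, y \in \C^{N+1}$, and $J$ is the complex structure. Our sign convention is $\langle A_{v}e, e' \rangle = \langle \mathrm{II}(e,e'), v \rangle$. We read $\frac{\sin r}{r}$ and $\frac{\tan r}{r}$ as $1$ at $r = 0$.

\section{The Chern-Lashof Argument on the Complement of a Hyperplane}
\label{morse}

Chern and Lashof interpreted total absolute curvature as the mean number of critical points of a height function. In $\C P^{N}$ one would like to use the distance from a point $q$ instead. The obstacle, emphasized in \cite[Section 3]{Ho}, is that the cut locus of $q$ is a hyperplane, which meets $M$ whenever $m > 0$. For this reason Hoisington's proof, the only earlier one we know, passes to the Hopf circle bundle over $M$. He computes its second fundamental form in $S^{2N+1}$ and applies a spherical version of the Chern-Lashof theorems. He then returns to $M$ by the Gysin sequence, together with the hard Lefschetz theorem for Part A and Reeb's theorem for Part B. We avoid all of these steps by deleting the cut locus and doing Morse theory on what remains.

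The individual tools are classical. Morse theory on the complement of a hyperplane section goes back to Andreotti and Frankel \cite{AF} and Bott \cite{Bo}. Up to sign and a logarithm, the function $f_{q}$ below is Bott's, the norm of a holomorphic section. Cecil \cite{Ce} studied distance functions on submanifolds of $\C P^{N}$ and their focal points, and Douglas, Shiffman and Zelditch \cite{DSZ} studied the mean number of critical points of a random section. The Jacobian in Lemma \ref{local} and formula (\ref{mean}) appear in \cite[Proposition 1.2]{Ho} and, for symmetric spaces, in work of Koike \cite{Ko}; we prove them again here. Factoring $L$ through a hyperplane section is standard in Lefschetz theory \cite{La}. Finally, proving Part B by showing that $h^{m}$ generates the top cohomology is Hoisington's idea, and related calculations occur in the study of compactifications of $\C^{n}$ \cite{BM}. Our contribution is to combine these tools into (\ref{key}) and to deduce both parts of the theorem from it.

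\medskip

For $q \in \C P^{N}$, let $\Pi_{q}$ be the hyperplane of points at distance $\frac{\pi}{2}$ from $q$. The function $F_{q} = -\log \cos \dist(\cdot, q)$ is smooth and nonnegative off $\Pi_{q}$, and tends to $+\infty$ at $\Pi_{q}$. Hence
\[
f_{q} = F_{q} \circ \varphi : M \setminus \varphi^{-1}(\Pi_{q}) \to \R
\]
is smooth and has compact sublevel sets. Let $\Exp : \nu^{<\frac{\pi}{2}}M \to \C P^{N}$ be the normal exponential map.

\begin{lemma}
\label{local}
The critical points of $f_{q}$ correspond bijectively to the vectors $v \in \Exp^{-1}(q)$, by taking base points. If $v$ has length $r$ and base point $p$, then
\[
(\Hess f_{q})_{p} = \frac{B_{v}}{\cos r}, \qquad |\det d\Exp_{v}| = |\det B_{v}| \, \cos(r) \left( \frac{\sin r}{r} \right)^{2N-2m-1} .
\]
\end{lemma}

\begin{proof}
If $\varphi(p) \notin \Pi_{q}$, exactly one vector $v \in T_{\varphi(p)}\C P^{N}$ of length $r < \frac{\pi}{2}$ has $\exp v = q$, and $\grad F_{q} = -\frac{\tan r}{r} v$ at $\varphi(p)$. So $p$ is critical exactly when $v$ is normal, which is the first claim. Suppose that $v$ is normal. Since $M$ is complex, $Jv$ is normal too.

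For a unit vector $e \in T_{p}M$, let $\sigma$ be the geodesic of $\C P^{N}$ with initial velocity $e$. As $e \perp v, Jv$, we can write $\sigma(t) = [x \cos t + y \sin t]$ and $q = [x \cos r + u \sin r]$, with $x, y$ Hermitian orthonormal and $u$ Hermitian orthogonal to both. Then $F_{q}(\sigma(t)) = -\log (\cos t \cos r)$, whose second derivative at $0$ is $1$. Therefore
\[
\Hess f_{q}(e,e) = 1 + \langle \grad F_{q}, \mathrm{II}(e,e) \rangle = 1 - \tfrac{\tan r}{r} \langle A_{v}e, e \rangle ,
\]
which is the first formula.

The second formula is trivial for $r = 0$, so let $r > 0$. The normal connection identifies the tangent space of the normal bundle at $v$ isometrically with $T_{p}M \oplus \nu_{p}M$. Then $d\Exp_{v}(e,w) = Z(1)$, where $Z$ is the Jacobi field along $\gamma(t) = \exp(tv)$ with $Z(0) = e$ and $Z'(0) = w - A_{v}e$. The operator $R(\cdot, \gamma')\gamma'$ is parallel, with eigenvalue $0$ on $\gamma'$, $4r^{2}$ on $J\gamma'$, and $r^{2}$ on their orthogonal complement. So, up to parallel transport, $d\Exp_{v}$ acts as $B_{v}$ on $T_{p}M$, as $1$ on $v$, as $\cos(r) \frac{\sin r}{r}$ on $Jv$, and as $\frac{\sin r}{r}$ on the other $2N-2m-2$ normal directions. Multiplying gives the result.
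\end{proof}

\begin{proof}[Proof of Proposition \ref{cells}]
Let $c(q)$ be the number of critical points of $f_{q}$. By Lemma \ref{local}, $c(q) = \# \Exp^{-1}(q)$, and the integrand in Definition \ref{def} is $|\det d\Exp|$. The area formula $\int |\det d\Exp| \, dv = \int \# \Exp^{-1}(q) \, dq$ therefore gives
\begin{equation}
\label{mean}
\frac{1}{\Vol(\C P^{N})} \int_{\C P^{N}} c(q) \, dq = \tfrac{1}{2}\T(M).
\end{equation}
This number is finite because $M$ is compact, and $c(q) \leq \frac{1}{2}\T(M)$ on a set of positive measure.

Almost every $q$ is a regular value of $\Exp$, by Sard's theorem. Almost every $\Pi_{q}$ is transverse to $\varphi$, because the pairs $(p, \Pi)$ with $\Pi$ tangent to $\varphi$ at $p$ form a manifold of complex dimension $N-1$. Choose $q$ with all three properties. By Lemma \ref{local}, the critical points of $f_{q}$ are nondegenerate. A manifold carrying a Morse function with compact sublevel sets is homotopy equivalent to a CW complex with one cell for each critical point \cite[Theorem 3.5]{Mi}, so we may take $\Pi = \Pi_{q}$.
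\end{proof}

\section{The Lefschetz Operator and the Betti Numbers}
\label{bettis}

Fix a field $\F$ of coefficients. We write $H^{*}$ and $H_{*}$ for the direct sums over all degrees, and $L : H^{*}(M) \to H^{*}(M)$ for the map $\alpha \mapsto \alpha \smile h$. We will use Poincar\'e-Lefschetz duality \cite[Chapter VI]{Br}: if $Y$ is a closed submanifold, possibly empty, of a closed oriented $n$-manifold $X$, then $H^{k}(X,Y) \cong H_{n-k}(X \setminus Y)$. For empty $Y$ the isomorphism is $D_{X}(\alpha) = \alpha \frown [X]$.

\begin{lemma}
\label{kernel}
If $\Pi$ is a hyperplane transverse to $\varphi$ and $Y = \varphi^{-1}(\Pi)$, then
\[
\dim \ker L \leq \dim H_{*}(M \setminus Y).
\]
\end{lemma}

\begin{proof}
Let $i : Y \to M$ be the inclusion. By transversality, $Y$ is a compact complex hypersurface with $i_{*}[Y] = h \frown [M]$. Hence
\[
D_{M}(L\alpha) = \alpha \frown i_{*}[Y] = i_{*} D_{Y} (i^{*}\alpha).
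\]
Since $D_{M}$ and $D_{Y}$ are isomorphisms and $i_{*}$ is the transpose of $i^{*}$,
\[
\dim \ker L \leq \dim \ker i^{*} + \dim \ker i_{*} = \dim \ker i^{*} + \dim \coker i^{*}.
\]
By the exact sequence of the pair, the last sum is $\dim H^{*}(M,Y)$. By duality, this equals $\dim H_{*}(M \setminus Y)$.
\end{proof}

The total Betti number of a CW complex is at most its number of cells. So Proposition \ref{cells} and Lemma \ref{kernel} prove (\ref{key}) over every field.

\begin{proof}[Proof of Part A of Theorem \ref{main}]
The operator $L$ raises degrees by $2$, so $L^{m+1} = 0$. Therefore
\[
\sum_{i=0}^{2m} \beta_{i} = \dim \ker L^{m+1} \leq (m+1) \dim \ker L \leq \frac{m+1}{2}\,\T(M).
\]
Also, $\ker L$ contains $H^{2m}(M) \neq 0$, so $\T(M) \geq 2$.
\end{proof}

\begin{remark}
The kernel of $L$ on $H^{k}(M)$ has dimension at least $\beta_{k} - \beta_{k+2}$. Summing over $k \geq j$ gives $\beta_{j} + \beta_{j+1} \leq \frac{1}{2}\T(M)$ for every $j$. Thus the finer inequality $\beta_{m-1} + 2\beta_{m} + \beta_{m+1} \leq \T(M)$ of \cite[Section 3]{Ho} also holds over every field.
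\end{remark}

\section{Complex Projective Manifolds with Total Curvature Less Than Four}
\label{minimizers}

The degree $d = \langle h^{m}, [M] \rangle$ is a positive integer. We recall the standard facts about it \cite[Chapters 0 and 1]{GH}. If $M$ is connected, then $X = \varphi(M)$ is an irreducible projective variety of dimension $m$, and $d = k \deg X$, where $k$ is the number of preimages of a general point of $X$. An irreducible projective variety of degree $1$ is a linear subspace.

\begin{proof}[Proof of Part B of Theorem \ref{main}]
Suppose that $\T(M) < 4$, and take $\F = \Z/\ell$ for a prime $\ell$. By (\ref{key}), $\dim \ker L \leq 1$. Since $\ker L$ contains $H^{2m}(M;\F)$, it follows that $M$ is connected and that $L$ is injective in all degrees below $2m$. Hence $h^{m} = L^{m}(1)$ is nonzero modulo $\ell$; that is, $\ell$ does not divide $d$. This holds for every prime, so $d = 1$. Thus $X$ is a linear subspace and $k = 1$. The map $\varphi : M \to X$ is a local biholomorphism of compact connected manifolds, hence a covering, and it has one sheet. So $\varphi$ is an embedding onto $X$.

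Now suppose that $M$ is the projectivization of a subspace $W \subset \C^{N+1}$. For almost every $q = [z]$, the orthogonal projection $z'$ of $z$ to $W$ is nonzero. Put $q' = [z'] \in M$. Since $\langle x, z \rangle = \langle x, z' \rangle$ for $x \in W$, the functions $f_{q}$ and $f_{q'}$ differ by a constant. As $M$ is totally geodesic, the only critical point of $f_{q'}$ is $q'$. So $c(q) = 1$ almost everywhere, and $\T(M) = 2$ by (\ref{mean}). The remaining implication is trivial.
\end{proof}

We close with an example in which Proposition \ref{cells} gives more than the Betti number inequalities above.

\begin{example}
Let $M$ be a connected curve of genus $g$ and degree $d$. A transverse hyperplane meets it in $d$ points, whose complement has total Betti number $2g + d$. Hence
\[
\T(M) \geq 4g + 2d .
\]
For a smooth plane curve this reads $\T(M) \geq 2d^{2} - 4d + 4$. In \cite[Section 6]{Ho}, the Betti number inequality yields only $2d^{2} - 6d + 6$, and the better bound is obtained separately, from a curvature formula and Jensen's inequality. It is also shown there that the conic $z_{0}^{2} + z_{1}^{2} + z_{2}^{2} = 0$ has $\T = 4$. For this conic, equality holds in Proposition \ref{cells}, and in (\ref{key}) over $\Z/2$.
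\end{example}

\end{document}
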